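\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{assum}{Assumption}

\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\KK}{\mathbb K}
\newcommand{\TT}{\mathbb T_\theta}
\newcommand{\bL}{\mathbf L}
\newcommand{\Id}{\mathbf I}
\newcommand{\DD}{\mathcal D}
\newcommand{\VV}{\mathcal V}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\emin}{\operatorname{eig}_{\min}}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\nb}{{\bar n}}
\newcommand{\hrho}{\widehat\rho}
\newcommand{\rhoe}{\widehat\rho^{\,\mathrm{est}}}

\begin{document}

\title{Feedback stabilization under imperfect and delayed non-demolition measurements: exact criterion, optimal rate and optimal protection against decoherence}
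\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a finite-dimensional quantum system driven by controlled discrete-time measurements that are quantum non-demolition (QND) at zero input, with detection errors and delay. Amini, Somaraju, Dotsenko, Sayrin, Mirrahimi and Rouchon gave a sufficient condition for almost sure convergence to a chosen eigenstate. We show that an eigenstate which the detector distinguishes from the others can be stabilized if and only if no nonzero subspace orthogonal to it is invariant under all the Kraus operators. Convergence is then exponential in mean, under a feedback that needs no quantum filter and only an upper bound on the delay. Under a non-degeneracy assumption satisfied by the photon box, we also determine the best performance of any feedback. The optimal almost sure exponent is a relative entropy. Under decoherence of strength $\theta\to0$, the least long-run infidelity is $(\Lambda+o(1))\,\theta\log(1/\theta)$, where $\Lambda$ is explicit and depends neither on the delay nor on the control amplitude. Our feedback attains the first limit and comes arbitrarily close to the second.
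\end{abstract}

\section{Introduction}

Repeated QND measurements drive a quantum system to a random eigenstate of the measured observable. Feedback is used to select this eigenstate and to restore it when the environment destroys it. Both tasks were carried out for photon-number states in the photon box experiment~\cite{sayrin}. Three questions arise for any such loop: which states can be stabilized, how fast, and how well they can be maintained against decoherence.

The mathematical basis of that experiment was given by Amini, Somaraju, Dotsenko, Sayrin, Mirrahimi and Rouchon~\cite{source}. They assume that the Kraus operators are $C^2$ functions of a scalar input, that the eigenstates have pairwise distinct outcome statistics, and that a graph built from the derivatives of the Kraus operators is strongly connected. Their main result~\cite[Theorem 4.2]{source} is almost sure convergence under a filter-based feedback, with imperfect detection and a known delay. It gives no rate and does not cover decoherence.

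Exponential rates have been obtained since. In discrete time, N.~Amini, Bompais and Pellegrini~\cite{abp} stabilize minimal invariant subspaces exponentially in mean by state feedback. They work with perfect detection and point out that this can be relaxed. In continuous time, Liang, N.~Amini and Mason~\cite{lam} bound the almost sure exponent of a class of feedbacks, and Cardona, Sarlette and Rouchon~\cite{csr} obtain exponential convergence by injecting noise near the unwanted eigenstates. Liang and Dong~\cite{ld} prove almost sure exponential convergence with a reduced filter, under perturbations that leave the target invariant. Franceschetti and Ticozzi~\cite{ft} propose a filter-free scheme for extremal eigenspaces and support it by simulations. These works analyze particular controllers. Bounds on the fidelity achievable by feedback are derived from speed limits in~\cite{omg}. To our knowledge, neither the optimal exponent nor the optimal infidelity under weak decoherence has been determined for the model of~\cite{source}.

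This paper answers the three questions for that model. Let $\ket\nb$ be the target, $p_n$ the law of the recorded outcome in the eigenstate $\ket n$, and $D$ the relative entropy. Our main result, Theorem~\ref{thm:main}, assumes only that $p_n\ne p_\nb$ for $n\neq\nb$, and allows an arbitrary input set. It gives a necessary and sufficient condition for stabilization, together with an exponential bound that persists under decoherence. The condition is the absence of an invariant subspace orthogonal to the target. It is the controlled version of the attractivity criterion for a fixed Kraus map~\cite{bt}, and its continuous-time analogue is one of the sufficient conditions in~\cite{ld}. Under a non-degeneracy assumption, Theorems~\ref{thm:rate} and~\ref{thm:dec} then give matching bounds for \emph{all} controllers. The optimal almost sure exponent and the optimal long-run infidelity are
\[
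\min_{n\ne\nb}D(p_\nb\|p_n)
\qquad\text{and}\qquad
\Big(\sum_{n\ne\nb}\frac{\gamma_n}{D(p_n\|p_\nb)}+o(1)\Big)\,\theta\log\frac1\theta ,
\]
where $\theta\gamma_n$ is, to first order, the probability per step that the environment sends $\ket\nb$ to $\ket n$.

Several ideas are borrowed. Alternating between excitation and local convergence goes back to Mirrahimi and van Handel~\cite{mvh}, and random excitation is used in~\cite{csr}. Our controller switches by Page's cumulative sum test~\cite{page,lorden}. Relative entropy is known to be the open-loop collapse rate~\cite{bb,ba}; we show that feedback cannot improve on it. A law of the form $\theta\log(1/\theta)$ was found by Khasminskii and Zeitouni~\cite{kz} for the filtering error of an uncontrolled classical Markov chain, and our lower bound uses a change of measure familiar from change-point detection~\cite{lai}. The additional difficulty here is that the controller acts on the hidden state and can exploit interference.

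Section~\ref{sec:model} sets out the model and recalls its open-loop behavior. Section~\ref{sec:feedback} constructs the feedback and its Lyapunov function, proves the main theorem, and extends the criterion to the invariant subspaces of~\cite{abp}. Section~\ref{sec:opt} contains the two optimality theorems. Section~\ref{sec:box} applies the results to the photon box. Two technical lemmas are left to the appendix.

\section{System model and open-loop behavior}\label{sec:model}

\subsection{The controlled Markov model}

Let $\DD$ be the set of density matrices on $\mathbb C^d$, $d\ge2$, and let $U$ be any set of inputs containing an element $0$. For $u\in U$, the Kraus operators $M^u_1,\dots,M^u_m$ satisfy $\sum_\mu M_\mu^{u\dag}M^u_\mu=\Id$. When the true outcome is $\mu$, the detector records an element $y$ of a finite set $Y$ with probability $\eta_{y,\mu}$. Set
\[
\bL^u_y(\rho)=\sum_\mu\eta_{y,\mu}M^u_\mu\rho M_\mu^{u\dag},\qquad
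\KK^u=\sum_y\bL^u_y,\qquad
\delta(u)=\max_\mu\|M^u_\mu-M^0_\mu\|.
\]
Decoherence acts before each measurement through a completely positive, trace-preserving map
\[
\TT=\mathrm{id}+\theta\,\mathcal G+o(\theta),\qquad\theta\ge0,
\]
where $\mathcal G$ is a fixed linear map. The theorems of~\cite{source} concern $\theta=0$. Linear maps on Hermitian matrices are measured in the norm induced by the trace norm $\|\cdot\|_1$. The letter $C$ denotes constants that may change from line to line. For instance, $\|\bL^u_y-\bL^0_y\|\le C\delta(u)$.

A \emph{controller} chooses $u_k$ as a measurable function of $y_0,\dots,y_{k-1}$ and of independent random seeds $\xi_0,\dots,\xi_k$. The input applied at step $k$ is $v_k=u_{k-\tau}$, where $\tau\ge0$ is the delay. An initial condition consists of $\rho_0\in\DD$ and $u_{-\tau},\dots,u_{-1}\in U$. The outcome $\mu_k$ equals $\mu$ with probability $\Tr(M^{v_k}_\mu\TT(\rho_k)M_\mu^{v_k\dag})$, and $\rho_{k+1}$ is the matrix under this trace, normalized.

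Let $\mathcal F_k$ be generated by $(y_j,\xi_j)_{j<k}$. The conditional state $\hrho_k=\EE(\rho_k|\mathcal F_k)$ obeys~\cite{sdsr}
\begin{equation}\label{eq:filter}
\hrho_{k+1}=\frac{\bL^{v_k}_{y_k}(\TT\hrho_k)}{\pi_k(y_k)},\qquad
\pi_k(y)=\Tr\bL^{v_k}_y(\TT\hrho_k),
\end{equation}
and $\pi_k$ is the law of $y_k$ given $\mathcal F_k$ and $\xi_k$. For fixed seeds,
\begin{equation}\label{eq:linear}
\EE\rho_k=\EE\hrho_k=\sum_{y_0,\dots,y_{k-1}}\bL^{v_{k-1}}_{y_{k-1}}\TT\cdots\bL^{v_0}_{y_0}\TT(\rho_0).
\end{equation}
As observed in~\cite{source}, this is a positive linear function of $\rho_0$ once the controller is fixed.

\begin{assum}\label{as:qnd}
There is an orthonormal basis $(\ket n)_{1\le n\le d}$ such that $M^0_\mu=\sum_nc_{\mu,n}P_n$ for all $\mu$, where $P_n=\ket n\bra n$.
\end{assum}

The target is $\bar\rho=P_\nb$. We write $\rho_{nn}=\Tr(P_n\rho)$ and $p_n(y)=\sum_\mu\eta_{y,\mu}|c_{\mu,n}|^2$.

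\begin{assum}\label{as:dist}
For every $n\ne\nb$, $p_n\ne p_\nb$.
\end{assum}

Assumption~\ref{as:qnd} is the QND hypothesis of~\cite{source}. Assumption~\ref{as:dist} is weaker than its counterpart there, since two unwanted eigenstates may have the same statistics.

We measure the error by the infidelity $x(\rho)=\Tr((\Id-P_\nb)\rho)$, a positive linear form. It satisfies $\|\rho-\bar\rho\|_1\le2\sqrt{x(\rho)}$ on $\DD$. We abbreviate
\[
x_k=x(\hrho_k),\qquad m_k=\EE x_k=\EE x(\rho_k),\qquad h=\log(1/\theta).
\]
With $D(p\|p')=\sum_yp(y)\log(p(y)/p'(y))\in[0,\infty]$ and $\gamma_n=\mathcal G(\bar\rho)_{nn}\ge0$ for $n\ne\nb$, define
\[
\nu=\min_{n\ne\nb}D(p_\nb\|p_n),\qquad
\Lambda=\sum_{n\ne\nb}\frac{\gamma_n}{D(p_n\|p_\nb)} .
\]
Finally, a \emph{trap} is a nonzero subspace of $\ker P_\nb$ that is invariant under $M^u_\mu$ for all $\mu$ and all $u\in U$.

\subsection{Open-loop behavior near the target}

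Under Assumption~\ref{as:qnd}, the populations follow Bayes' rule at zero input:
\begin{equation}\label{eq:bayes}
\bL^0_y(\rho)_{nn}=p_n(y)\rho_{nn}.
\end{equation}
The next lemma is the usual consequence of this identity~\cite{bb,ba}. We denote by $\rhoe_k$ the filter that follows the recursion~\eqref{eq:filter}, with the actual outcomes and inputs and with its own normalization, from a guess $\rhoe_0\in\DD$.

\begin{lem}\label{lem:open}
Take Assumption~\ref{as:qnd}, $\theta=0$ and any controller. Almost surely on the event $\{\hrho_k\to\bar\rho,\ \delta(v_k)\to0\}$, both $\pi_k$ and the empirical law of $y_0,\dots,y_{k-1}$ tend to $p_\nb$. If moreover $v_k=0$ for all large $k$ and $\ker\rhoe_0\subset\ker\rho_0$, then $\limsup\frac1k\log x(\rhoe_k)\le-\nu$.
\end{lem}

\begin{proof}
The convergence of $\pi_k$ follows from~\eqref{eq:filter}. The variables $\mathbf 1_{y_k=y}-\pi_k(y)$ are bounded martingale differences, so their averages tend to zero almost surely. This proves the first claim.

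The kernel condition says that $\rhoe_0$ dominates a positive multiple of $\rho_0$. By induction, $\rhoe_k$ is well defined and dominates a positive multiple of $\hrho_k$. Its target population is therefore positive for all large $k$. By~\eqref{eq:bayes}, we then have $p_\nb(y_k)>0$, and the ratio $(\rhoe_k)_{nn}/(\rhoe_k)_{\nb\nb}$ is multiplied by $p_n(y_k)/p_\nb(y_k)$ at each step. The first claim shows that its exponential growth rate is at most $-D(p_\nb\|p_n)$.
\end{proof}

\section{Feedback stabilization}\label{sec:feedback}

We describe the controller in Subsection~\ref{ssec:overview} and build its Lyapunov function in Subsection~\ref{ssec:weights}. The convergence theorems follow in Subsection~\ref{ssec:main}, and subspaces are treated in Subsection~\ref{ssec:sub}.

\subsection{Overview of the method}\label{ssec:overview}

The controller tests the hypothesis $\ket\nb$ against each alternative $\ket n$ and applies no input while the hypothesis stands. When it is rejected, the controller applies a few random inputs, waits for them to take effect, and restarts the test.

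Fix $\epsilon\in(0,1]$ and put $a=1/(1+\epsilon)$. Functions $\ell_n:Y\to(0,\infty)$, $n\ne\nb$, are called \emph{admissible scores} if
\begin{equation}\label{eq:scores}
\sum_yp_\nb(y)\ell_n(y)^a<1,\qquad I_n:=\sum_yp_n(y)\log\ell_n(y)>0.
\end{equation}
They exist under Assumption~\ref{as:dist}. Indeed, take $\ell_n=(p_n+t)/(p_\nb+t)$ and let $t\downarrow0$. The first sum tends to $\sum_yp_\nb(y)^{1-a}p_n(y)^a$, which is less than $1$ by H\"older's inequality, and $I_n$ tends to $D(p_n\|p_\nb)>0$. If all $p_n(y)$ are positive, one may take $t=0$.

Let $\bar\tau$ be an upper bound on the delay, and let $U_*\subset U$ be the finite set given by Lemma~\ref{lem:reach} below. Set
\[
T=d-1+\bar\tau,\qquad z_*=\frac1{4d^2},\qquad b=\theta^{1+\epsilon},
\]
with $\theta$ small enough that $b\le z_*$. The controller state $s_k$ is either a counter $i\in\{0,\dots,T-1\}$ or a vector $z=(z_n)_{n\ne\nb}$ with $0<z_n<1$ and $z_n\ge b$. It starts from the counter $s_0=0$ and evolves as follows.
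\begin{itemize}
\item \emph{Excitation mode}, $s_k=i$. If $i\le d-2$, draw $u_k$ uniformly from $U_*$; otherwise set $u_k=0$. The next state is $i+1$ if $i<T-1$, and $\mathbf z_*=(z_*,\dots,z_*)$ if $i=T-1$.
\item \emph{Test mode}, $s_k=z$. Set $u_k=0$, read $y_k$ and compute
\begin{equation}\label{eq:cusum}
z'_n=\max\big(b,\ z_n\ell_n(y_k)\big).
\end{equation}
The next state $s^+(z,y_k)$ is $z'$ if $\max_nz'_n<1$, and the counter $0$ otherwise.
\end{itemize}
The last $\bar\tau$ inputs of an excitation phase vanish. Hence $v_k=0$ throughout the test mode, whatever the delay $\tau\le\bar\tau$.

As in~\cite{source}, the Lyapunov function is a weighted sum of populations. Our weights, however, depend on the controller state. The weight of $\ket n$ is large when the test is far from detecting $\ket n$, and the weight of the target is large when a false alarm is near.

\subsection{Construction of the weights $\sigma_n(s)$}\label{ssec:weights}

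The first lemma shows that an excitation phase puts a definite population on the target.

\begin{lem}\label{lem:reach}
Take Assumption~\ref{as:qnd} and suppose that there is no trap. There exist a finite set $U_*\ni0$ and $\kappa>0$ with the following property. For all small $\theta$ and all $\tau\le\bar\tau$, on the event $\{s_k=0\}$,
\[
\EE(\hrho_{k+T}|\mathcal F_k)_{\nb\nb}\ge\kappa .
\]
\end{lem}

\begin{proof}
The linear span of all the $M^u_\mu$ is generated by finitely many of them. So there is a finite $U_*\ni0$ such that the system with inputs restricted to $U_*$ has no trap. Any such set will do.

Let $\VV_j$ be the common kernel of the matrices $P_\nb M^{u_j}_{\mu_j}\cdots M^{u_1}_{\mu_1}$ with $u_1,\dots,u_j\in U_*$. Thus $\VV_0=\ker P_\nb$. Taking $u_{j+1}=0$ and using $\sum_\mu\|P_\nb M^0_\mu\psi\|^2=\|P_\nb\psi\|^2$, we get $\VV_{j+1}\subset\VV_j$. Also $M^u_\mu\VV_{j+1}\subset\VV_j$ for $u\in U_*$. If $\VV_{j+1}=\VV_j\neq\{0\}$, this subspace would be a trap for $U_*$. Hence $\VV_{d-1}=\{0\}$.

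Let $\bar\KK$ be the average of $\KK^u$ over $U_*$. We have shown that $\bar\KK^{d-1}(\rho)_{\nb\nb}>0$ for every $\rho\in\DD$. Call its minimum $2\kappa$. Given $\mathcal F_k$ and $s_k=0$, the inputs $v_k,\dots,v_{k+T-1}$ do not depend on the outcomes of the phase. The first $\tau$ are known, the next $d-1$ are independent and uniform on $U_*$, and the others vanish. For $\theta=0$ this gives
\[
\EE(\hrho_{k+T}|\mathcal F_k)=(\KK^0)^{\bar\tau-\tau}\,\bar\KK^{d-1}(\rho')
\]
for some $\rho'\in\DD$. The target population is at least $2\kappa$, because $\KK^0$ preserves populations. Inserting the $T$ maps $\TT$ changes it by at most $T\|\TT-\mathrm{id}\|$, which is less than $\kappa$ for small $\theta$.
\end{proof}

For $\lambda>0$, put $A=e^{\lambda T}$, $\alpha_n=(1+\epsilon)\lambda/I_n$ and $\Gamma=\max_{n,y}\ell_n(y)>1$. Define
\begin{equation}\label{eq:weights}
\sigma_n(i)=e^{\lambda(T-i)}\ \ (\text{all }n),\qquad
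\sigma_\nb(z)=A\sum_{n\ne\nb}z_n^a,\qquad
\sigma_n(z)=A\Big(\frac\Gamma{z_n}\Big)^{\alpha_n}\ \ (n\ne\nb).
\end{equation}

\begin{lem}\label{lem:weights}
Take admissible scores and $\kappa>0$. There is $\lambda>0$, independent of $\theta$, such that:
\begin{enumerate}
\item[(a)] $\sum_yp_n(y)\,\sigma_n(s^+(z,y))\le e^{-\lambda}\sigma_n(z)+Ad\,\theta$ for every $n$ and every test state $z$;
\item[(b)] $\sum_n\rho_{nn}\sigma_n(\mathbf z_*)\le1$ for every $\rho\in\DD$ with $\rho_{\nb\nb}\ge\kappa$.
\end{enumerate}
\end{lem}

\begin{proof}
Define $\sigma_n(z')$ by~\eqref{eq:weights} even when $\max_nz'_n\ge1$. In that case $\sigma_\nb(z')\ge A$, and $\sigma_n(z')\ge A$ for $n\ne\nb$ because $z'_n\le\Gamma$. All weights of the counter $0$ equal $A$. So in every case $\sigma_n(s^+(z,y))\le\sigma_n(z')$.

By~\eqref{eq:cusum} and $b^a=\theta$,
\[
(z'_n)^a\le z_n^a\ell_n(y)^a+\theta,\qquad (z_n')^{-\alpha_n}\le z_n^{-\alpha_n}\ell_n(y)^{-\alpha_n}.
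\]
For small $\lambda$, condition~\eqref{eq:scores} gives $\sum_yp_\nb(y)\ell_n(y)^a\le e^{-\lambda}$ and
\[
\sum_yp_n(y)\ell_n(y)^{-\alpha_n}=1-(1+\epsilon)\lambda+O(\lambda^2)\le e^{-\lambda}.
\]
This proves (a). As $\lambda\to0$, $\sigma_n(\mathbf z_*)\to1$ for $n\ne\nb$, while $\sigma_\nb(\mathbf z_*)\to(d-1)z_*^a<1/2$ since $a\ge1/2$. The sum in (b) is thus at most $1-\kappa/2+o(1)$, uniformly in $\rho$.
\end{proof}

\subsection{Global exponential stabilization}\label{ssec:main}

\begin{theorem}\label{thm:main}
Take Assumptions~\ref{as:qnd} and~\ref{as:dist}.
\begin{enumerate}
\item[(i)] If there is a trap and $\theta=0$, then $\EE x(\rho_k)\ge\emin(\rho_0)$ for every controller and every $k$. In particular, no controller stabilizes the target from an initial state of full rank.
\item[(ii)] If there is no trap, consider the controller of Subsection~\ref{ssec:overview} with any admissible scores. There are $A,\lambda>0$ such that, for every delay $\tau\le\bar\tau$, every initial condition and every $k$,
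\begin{equation}\label{eq:exp}
\EE x(\rho_k)\le Ae^{-\lambda k}\qquad\text{if }\theta=0,
\end{equation}
and, for small $\theta>0$,
\begin{equation}\label{eq:iss}
\EE x(\rho_k)\le Ae^{-\lambda k}+\Big((1+\epsilon)^2\sum_{n\ne\nb}\frac{\gamma_n}{I_n}+o(1)\Big)\theta\log\frac1\theta .
\end{equation}
The term $o(1)$ tends to zero with $\theta$, uniformly in $k$, $\tau$ and the initial condition.
\end{enumerate}
\end{theorem}

\begin{proof}
For (i), take a unit vector $\psi$ in a trap. The system started from $\ket\psi\bra\psi$ stays in the trap, so its infidelity is always $1$. Since $\rho_0\ge\emin(\rho_0)\ket\psi\bra\psi$, the claim follows from~\eqref{eq:linear}.

For (ii), take $\kappa$ and $\lambda$ from Lemmas~\ref{lem:reach} and~\ref{lem:weights}. For $j\ge0$ set
\[
\phi_j(t)=\min(1,e^{-\lambda j}t),\qquad V_j(\rho,s)=\sum_n\rho_{nn}\,\phi_j(\sigma_n(s)).
\]
Each $\phi_j$ is concave and nondecreasing. Since $\sigma_n\ge1$ for $n\ne\nb$, we have $x(\rho)\le V_0(\rho,s)$. In the excitation mode, $V_0=1$.

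\medskip\noindent{\bf Step 1.} For all $j,k\ge0$,
\begin{equation}\label{eq:step1}
\EE V_j(\hrho_{k+1},s_{k+1})\le\EE V_{j+1}(\TT\hrho_k,s_k)+Ad\,\theta e^{-\lambda j}.
\end{equation}

\noindent{\bf Proof of step 1.} We split the expectation according to $s_k$. If $s_k=z$, then $v_k=0$. By~\eqref{eq:bayes}, Jensen's inequality and Lemma~\ref{lem:weights}(a),
\begin{align*}
\EE\big(V_j(\hrho_{k+1},s_{k+1})\,|\,\mathcal F_k\big)
&=\sum_n(\TT\hrho_k)_{nn}\sum_yp_n(y)\,\phi_j\big(\sigma_n(s^+(z,y))\big)\\
&\le\sum_n(\TT\hrho_k)_{nn}\,\phi_j\big(e^{-\lambda}\sigma_n(z)+Ad\,\theta\big)\\
&\le V_{j+1}(\TT\hrho_k,z)+Ad\,\theta e^{-\lambda j}.
\end{align*}
If $s_k=i<T-1$, then $V_j(\cdot,i+1)$ and $V_{j+1}(\cdot,i)$ are the same constant on $\DD$.

The remaining event $\{s_k=T-1\}$ is empty for $k<T-1$. Otherwise it equals $\{s_{k+1-T}=0\}$ and belongs to $\mathcal F_{k+1-T}$. On it, put $\rho'=\EE(\hrho_{k+1}|\mathcal F_{k+1-T})$. Lemmas~\ref{lem:reach} and~\ref{lem:weights}(b) give
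\[
\EE\big(V_j(\hrho_{k+1},s_{k+1})\,|\,\mathcal F_{k+1-T}\big)=V_j(\rho',\mathbf z_*)
\le\phi_j\Big(\sum_n\rho'_{nn}\sigma_n(\mathbf z_*)\Big)\le\phi_j(1).
\]
As $\phi_j(1)$ is the constant value of $V_{j+1}(\cdot,T-1)$, this proves~\eqref{eq:step1}.

For $\theta=0$, iterating~\eqref{eq:step1} yields
\begin{equation}\label{eq:V0}
\EE V_0(\hrho_k,s_k)\le V_k(\rho_0,0)\le Ae^{-\lambda k},
\end{equation}
and~\eqref{eq:exp} follows. From now on $\theta>0$.

\medskip\noindent{\bf Step 2.} Put $w_{n,j}=\sup_s\phi_j(\sigma_n(s))\le1$ and $\gamma_\nb=0$. Uniformly in $j$, $s$ and $\rho\in\DD$,
\begin{equation}\label{eq:step2}
V_j(\TT\rho,s)\le V_j(\rho,s)+\theta\sum_n\Big(\gamma_n+o(1)+C\sqrt{x(\rho)}\Big)w_{n,j}.
\end{equation}
Moreover,
\begin{equation}\label{eq:sumw}
\sum_{j\ge1}w_{\nb,j}\le C,\qquad\sum_{j\ge1}w_{n,j}\le\frac{(1+\epsilon)^2h}{I_n}+C\quad(n\ne\nb).
\end{equation}

\noindent{\bf Proof of step 2.} We have $\TT\rho-\rho=\theta\mathcal G(\bar\rho)+\theta\mathcal G(\rho-\bar\rho)+o(\theta)$ and $\mathcal G(\bar\rho)_{\nb\nb}\le0$. So the $n$th diagonal entry of $\TT\rho-\rho$ is at most $\theta(\gamma_n+o(1)+C\sqrt{x(\rho)})$, with $o(1)$ taken nonnegative. This gives~\eqref{eq:step2}.

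For $t\ge1$, comparison with an integral gives $\sum_{j\ge1}\phi_j(t)\le(1+\log t)/\lambda$. Apply this to the bounds $\sigma_\nb\le Ad$ and $\sigma_n\le A(\Gamma/b)^{\alpha_n}$, and use $\log(1/b)=(1+\epsilon)h$. This gives~\eqref{eq:sumw}.

\medskip\noindent{\bf Step 3.} Inequality~\eqref{eq:iss} holds.

\noindent{\bf Proof of step 3.} Start from $m_k\le\EE V_0(\hrho_k,s_k)$ and apply~\eqref{eq:step1} and~\eqref{eq:step2} alternately, $k$ times each. With $\EE\sqrt{x_j}\le\sqrt{m_j}$, we obtain
\begin{equation}\label{eq:step3}
m_k\le Ae^{-\lambda k}+C\theta+\theta\sum_{j=1}^k\sum_n\Big(\gamma_n+o(1)+C\sqrt{m_{k-j}}\Big)w_{n,j}.
\end{equation}
Using $m_{k-j}\le1$ and~\eqref{eq:sumw}, we first get $m_k\le Ae^{-\lambda k}+C\theta h$ for all $k$. Therefore
\[
\sum_{j=1}^k\sum_n\sqrt{m_{k-j}}\,w_{n,j}\le C\sum_{j=1}^ke^{-\lambda(k-j)/2}+Ch\sqrt{\theta h}\le C.
\]
Substituting this bound and~\eqref{eq:sumw} in~\eqref{eq:step3} gives~\eqref{eq:iss}.
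\end{proof}

The inequalities~\eqref{eq:scores} are strict, so scores computed from sufficiently accurate approximations of the $p_n$ remain admissible. Randomness is not essential for exponential convergence either. Fix $\tau$ and the initial inputs, and take $\theta=0$ and $\rho_0=\Id/d$. By~\eqref{eq:exp} and Fubini's theorem, almost every sequence of seeds defines a deterministic controller with $\sum_ke^{\lambda k/2}m_k<\infty$. By~\eqref{eq:linear}, the same controller works for every $\rho_0$.

We next turn to individual trajectories.

\begin{theorem}\label{thm:path}
In case (ii) of Theorem~\ref{thm:main} with $\theta=0$, almost surely $u_k=0$ for all large $k$, and
\[
\limsup\tfrac1k\log x(\rho_k)\le-\nu,\qquad\limsup\tfrac1k\log x(\rhoe_k)\le-\nu
\]
whenever $\ker\rhoe_0\subset\ker\rho_0$. This includes the case $\rhoe_k=\hrho_k$.
\end{theorem}

\begin{proof}
By~\eqref{eq:V0}, the probability of being in the excitation mode at step $k$ is at most $Ae^{-\lambda k}$. So this mode occurs finitely often. By~\eqref{eq:exp}, $\sum_k x(\rho_k)$ and $\sum_kx(\hrho_k)$ are almost surely finite. Lemma~\ref{lem:open} now gives the bound for $\rhoe_k$. The proof of that lemma also applies to $\rho_k$, with the outcomes $\mu_k$ and their laws $(|c_{\mu,n}|^2)_\mu$ in place of $y_k$ and $p_n$. The resulting rate is at least $\nu$, since the stochastic matrix $\eta$ cannot increase relative entropy.
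\end{proof}

Let us check that these theorems cover every system treated in~\cite[Theorem 4.2]{source}. There $U=[-\bar u,\bar u]$, the $p_n$ are pairwise distinct, and the following graph is strongly connected: $n\to n'$ is an edge when $\bra{n'}\dot M_\mu\ket n\ne0$ for some $\mu$, with $\dot M_\mu=\frac{d}{du}M^u_\mu|_{u=0}$. Since the vectors $(c_{\mu,n})_\mu$ are pairwise distinct, each $P_n$ is a polynomial in the $M^0_\mu$. A trap is therefore spanned by basis vectors. It is also invariant under the $\dot M_\mu$, so the set of these basis vectors is closed under following edges. It then contains $\ket\nb$, a contradiction. Hence there is no trap, for any $\bar u>0$.

\subsection{Stabilization of a subspace}\label{ssec:sub}

The criterion extends beyond QND measurements. The hypotheses below hold for the identifiable minimal invariant subspaces of~\cite[Section 2]{abp}. The infidelity and traps are defined from $P_\nb$ as before.

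\begin{theorem}\label{thm:sub}
Let $\theta=0$. Instead of Assumptions~\ref{as:qnd} and~\ref{as:dist}, let $(P_n)$ be nonzero orthogonal projectors, of any rank, that sum to $\Id$ and commute with all $M^0_\mu$. Let $\mathcal C_n$ be the set of laws of $N$ consecutive recorded outcomes, at zero input, from states supported in the range of $P_n$. Suppose that for some $N$, $\mathcal C_n\cap\mathcal C_\nb=\emptyset$ for all $n\ne\nb$. Then some controller satisfies~\eqref{eq:exp} for all $\tau\le\bar\tau$ and all initial conditions if and only if there is no trap.
\end{theorem}

\begin{proof}
Necessity is proved as in Theorem~\ref{thm:main}(i). For sufficiency, note that the sets $\mathcal C_n$ are compact and convex. By separation, there is $f_n:Y^N\to\mathbb R$ with mean at least $1$ under every law of $\mathcal C_n$ and at most $-1$ under every law of $\mathcal C_\nb$. For small $t>0$, the scores $\ell_n=e^{tf_n}$ satisfy~\eqref{eq:scores} uniformly over these laws. With $I_n$ replaced by its lower bound $t$, Lemma~\ref{lem:weights} holds uniformly as well.

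Update the controller state once per block of $N$ steps. An excitation phase now lasts $T$ blocks and consists of $d-1$ random inputs followed by zeros. The proof of Lemma~\ref{lem:reach} still applies, with $\rho_{nn}=\Tr(P_n\rho)$. Identity~\eqref{eq:bayes} holds for a block, with $p_n\in\mathcal C_n$ the law generated by $P_n\rho P_n/\rho_{nn}$. Step 1 above therefore gives~\eqref{eq:V0} with $k$ counting blocks. Within a test block the mean infidelity is constant, and at the start of an excitation block $V_0=1$. Hence $m_k\le Ae^{-\lambda\lfloor k/N\rfloor}$.
\end{proof}

\section{Optimality among all controllers}\label{sec:opt}

We return to Assumption~\ref{as:qnd}. A lower bound in terms of the $p_n$ requires a further hypothesis. Otherwise some other input could leave the target fixed while providing a more informative measurement.

\begin{assum}\label{as:reg}
There are $c>0$ and $q\ge1$ such that, for all $u\in U$, $y\in Y$ and $\rho\in\DD$,
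\[
x(\KK^u(\bar\rho))\ge c\,\delta(u)^q,\qquad\Tr\bL^u_y(\rho)\ge c,\qquad\bL^u_y(\Id)>0 .
\]
\end{assum}

The first inequality says that an input cannot act without disturbing the target. The other two say that no outcome is excluded or reduces a full-rank state to a singular one.

Under the hypotheses of~\cite[Theorem 4.2]{source}, Assumption~\ref{as:reg} holds with $q=2$ as soon as all $p_n(y)$ are positive and $\bar u$ is small. Indeed, $\delta(u)=O(|u|)$ and
\[
x(\KK^u(\bar\rho))=u^2\sum_\mu\sum_{n\ne\nb}|\bra n\dot M_\mu\ket\nb|^2+o(u^2),
\]
where the sum is positive because an edge leaves $\nb$. The last two conditions hold at $u=0$ and extend by continuity.

In the proofs below we condition on the seeds, so that $v_k$ is a function of $y_0,\dots,y_{k-1}$. Put $\bar x_k=\EE(x_{k+1}|\mathcal F_k)=x(\KK^{v_k}\TT\hrho_k)$. Since $\KK^{v_k}$ is a contraction, Assumption~\ref{as:reg} gives
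\begin{equation}\label{eq:cost}
c\,\delta(v_k)^q\le\bar x_k+\|\TT\hrho_k-\bar\rho\|_1\le\bar x_k+2\sqrt{x_k}+C\theta .
\end{equation}

\subsection{The best almost sure rate}

A small input can cancel a small coherent error by interference, so the populations alone do not obey a useful lower bound. We use instead a Schur complement of $\hrho_k$, which discards the part of the error that is coherent with the target.

\begin{theorem}\label{thm:rate}
Take Assumptions~\ref{as:qnd} and~\ref{as:reg}, $\theta=0$ and $\rho_0>0$. For every controller and every delay, almost surely on the event $\Omega=\{\limsup\frac1k\log x(\hrho_k)<0\}$,
\[
\liminf\tfrac1k\log x(\hrho_k)\ge-\nu .
\]
\end{theorem}

\begin{proof}
By Assumption~\ref{as:reg}, all $p_n(y)$ are positive and $\hrho_k>0$ for all $k$. Choose $n_*\ne\nb$ with $D(p_\nb\|p_{n_*})=\nu$. Put $Q=\Id-P_\nb$, and let $\mathcal X$ be the space of Hermitian matrices $X$ with $X=QXQ$. The maps $\Phi_k=\bL^0_{y_k}/p_{n_*}(y_k)$ act on $\mathcal X$.

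\medskip\noindent{\bf Step 1.} Almost surely on $\Omega$, $\delta(v_k)\le Ce^{-2\beta k}$ for some random $C,\beta>0$.

\noindent{\bf Proof of step 1.} Given $\mathcal F_k$, at least one outcome yields $x_{k+1}\ge\bar x_k$, and it has probability at least $c$. Fix a rational $t>0$. By L\'evy's conditional Borel--Cantelli lemma, almost surely, if $\bar x_k>e^{-tk}$ infinitely often, then $x_{k+1}>e^{-tk}$ infinitely often. Thus $\bar x_k$ decays exponentially almost surely on $\Omega$, and~\eqref{eq:cost} gives the claim.

From now on we fix a trajectory in $\Omega$ on which Step 1 and the first claim of Lemma~\ref{lem:open} hold. Constants may depend on it.

\medskip\noindent{\bf Step 2.} There are $\Sigma_k\in\mathcal X$ and positivity-preserving linear maps $\Psi_k$ on $\mathcal X$ such that
\[
\emin(\hrho_k)\,Q\le\Sigma_k\le\hrho_k,\qquad
\Sigma_{k+1}\ge\frac{p_{n_*}(y_k)}{\pi_k(y_k)}\,\Psi_k(\Sigma_k),\qquad
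\|\Psi_k-\Phi_k\|\le Ce^{-2\beta k}.
\]

\noindent{\bf Proof of step 2.} Set
\[
B_k=\Id-\frac{\hrho_kP_\nb}{(\hrho_k)_{\nb\nb}},\qquad
\Sigma_k=B_k\hrho_kB_k^\dag=\hrho_k-\frac{\hrho_kP_\nb\hrho_k}{(\hrho_k)_{\nb\nb}},\qquad
\Psi_k(X)=\frac{B_{k+1}\bL^{v_k}_{y_k}(X)B_{k+1}^\dag}{p_{n_*}(y_k)}.
\]
We have $P_\nb B_k=0$ and $B_kQ=Q$. The first identity shows that $\Sigma_k$ and $\Psi_k(X)$ belong to $\mathcal X$. The second gives $B_kB_k^\dag\ge B_kQB_k^\dag=Q$, whence the lower bound on $\Sigma_k$. The upper bound is clear. The recursive inequality follows from~\eqref{eq:filter} and $\hrho_k\ge\Sigma_k$.

For $X\in\mathcal X$, we have $\bL^0_y(X)\in\mathcal X$, and hence $B_{k+1}\bL^0_y(X)B_{k+1}^\dag=\bL^0_y(X)$. The $B_k$ are bounded because $\hrho_k\to\bar\rho$. Therefore $\|\Psi_k-\Phi_k\|\le C\delta(v_k)$ on $\mathcal X$.

\medskip\noindent{\bf Step 3.} There is $k_0$ such that, for all $k\ge k_0$,
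\begin{equation}\label{eq:product}
x_k\ge\tfrac12\emin(\hrho_{k_0})\prod_{j=k_0}^{k-1}\frac{p_{n_*}(y_j)}{\pi_j(y_j)} .
\end{equation}

\noindent{\bf Proof of step 3.} For $n\ne\nb$, Lemma~\ref{lem:open} gives
\[
\sum_{i<k}\log\frac{p_n(y_i)}{p_{n_*}(y_i)}=k\big(\nu-D(p_\nb\|p_n)\big)+o(k),
\]
and the coefficient of $k$ is nonpositive. Splitting $X\in\mathcal X$ into its positive and negative parts and using~\eqref{eq:bayes}, we obtain, for all $j\le k$,
\[
\|\Phi_{k-1}\cdots\Phi_j\|\le\max_{n\ne\nb}\prod_{i=j}^{k-1}\frac{p_n(y_i)}{p_{n_*}(y_i)}\le Ce^{\beta k}.
\]
Each $\Phi_k$ fixes the matrix $P_{n_*}$ and the linear form $X\mapsto X_{n_*n_*}$. By Lemma~\ref{lem:perturb}, there is $k_0$ such that $(\Psi_{k-1}\cdots\Psi_{k_0}P_{n_*})_{n_*n_*}\ge1/2$ for all $k\ge k_0$. Now iterate Step 2, starting from $\Sigma_{k_0}\ge\emin(\hrho_{k_0})P_{n_*}$, and use $x_k\ge(\Sigma_k)_{n_*n_*}$. This gives~\eqref{eq:product}.

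\medskip
Finally, $\pi_j$ and the empirical law of the outcomes both tend to $p_\nb$. The product in~\eqref{eq:product} is therefore $e^{-\nu k+o(k)}$.
\end{proof}

\begin{cor}\label{cor:iff}
Take Assumptions~\ref{as:qnd} and~\ref{as:reg}, $\theta=0$ and any delay. The following are equivalent:
\begin{enumerate}
\item[(a)] some controller makes $x(\hrho_k)$ decay exponentially almost surely, from some $\rho_0>0$;
\item[(b)] some controller satisfies~\eqref{eq:exp} for all initial conditions;
\item[(c)] Assumption~\ref{as:dist} holds and there is no trap.
\end{enumerate}
In that case the controller of Subsection~\ref{ssec:overview} achieves $\lim\frac1k\log x(\hrho_k)=-\nu$ almost surely for every $\rho_0>0$, and no controller achieves a faster exponential decay with positive probability.
\end{cor}

\begin{proof}
Theorem~\ref{thm:main}(ii) shows that (c) implies (b). Under (b), $\sum_ke^{\lambda k/2}x_k$ has finite mean, which gives (a). Under (a), $m_k\to0$, so there is no trap, since the proof of Theorem~\ref{thm:main}(i) does not use Assumption~\ref{as:dist}. Theorem~\ref{thm:rate} also forces $\nu>0$, which is Assumption~\ref{as:dist}. The last statement combines Theorems~\ref{thm:path} and~\ref{thm:rate}.
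\end{proof}

\subsection{The best fidelity under decoherence}

For a fixed delay $\tau\ge0$, let
\[
J(\theta)=\inf\ \liminf_{K\to\infty}\frac1K\sum_{k<K}\EE x(\rho_k).
\]
The infimum is over all initial conditions and all controllers. These may use the exact model and the exact filter.

\begin{theorem}\label{thm:dec}
Take Assumptions~\ref{as:qnd}, \ref{as:dist} and~\ref{as:reg}, and suppose that there is no trap. Then, for every delay,
\[
\lim_{\theta\to0}\frac{J(\theta)}{\theta\log(1/\theta)}=\Lambda=\sum_{n\ne\nb}\frac{\gamma_n}{D(p_n\|p_\nb)}.
\]
\end{theorem}

\begin{proof}
The scores $\ell_n=p_n/p_\nb$ are admissible for every $\epsilon$, and give $I_n=D(p_n\|p_\nb)\in(0,\infty)$. The upper bound follows from~\eqref{eq:iss} by letting $\theta\to0$ and then $\epsilon\to0$.

For the lower bound, we show that a good controller leaves a jump to $\ket n$ uncorrected for about $h/I_n$ steps. Fix $\zeta\in(0,1/2)$ and set
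\[
t_n=\lfloor(1-2\zeta)h/I_n\rfloor,\qquad t=\max_{n\ne\nb}t_n=O(h).
\]
We take $\theta$ small, so that all $t_n\ge1$. Every estimate below is uniform in the controller, the time and the past record.

Call step $k$ \emph{calm} if $\delta(v_k)\le h^{-2}$ and $\|\hrho_k-\bar\rho\|_1\le h^{-2}$. This is determined by $y_0,\dots,y_{k-1}$. If step $k$ is not calm, then by~\eqref{eq:cost} one of $x_k$ and $\bar x_k$ is at least $h^{-4q}/C$. Markov's inequality gives
\begin{equation}\label{eq:calm}
\PP(\text{step $k$ is not calm})\le Ch^{4q}(m_k+m_{k+1}).
\end{equation}
Given $\mathcal F_j$, let $G^r_j\subset Y^r$ be the set of continuations $(y_j,\dots,y_{j+r-1})$ along which the steps $j,\dots,j+r-1$ are all calm. Let $g_j$ be the conditional probability that one of the steps $j,\dots,j+t-1$ is not calm. We extend $p_n$ to words as a product measure.

\medskip\noindent{\bf Step 1.} For $n\ne\nb$, $\ p_n(G^{t_n}_j)\ge1-o(1)-2\theta^{\zeta-1}g_j$.

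\noindent{\bf Proof of step 1.} The complement of $G_j^{t_n}$ is a disjoint union of cylinders. They are indexed by the words $w$, of length $i<t_n$, along which $j+i$ is the first step from $j$ on that is not calm. At a calm step $k$, $\pi_k(y)\ge(1-Ch^{-2})p_\nb(y)$ for all $y$. Hence, for such a word,
\[
\PP(w|\mathcal F_j)\ge(1-Ch^{-2})^tp_\nb(w)\ge\tfrac12p_\nb(w).
\]
The words with $p_n(w)\le\theta^{\zeta-1}p_\nb(w)$ thus have total $p_n$-probability at most $2\theta^{\zeta-1}g_j$.

The other words have total $p_n$-probability at most $p_n\big(\max_{i\le t_n}S_i>(1-\zeta)h\big)$, where $S_i$ is the sum of $i$ independent copies of $\log(p_n(y)/p_\nb(y))$. By the strong law of large numbers, $\max_{i\le r}S_i/r\to I_n$ almost surely under $p_n$. Since $t_nI_n\le(1-2\zeta)h$, this probability tends to zero.

\medskip
Now write $\TT=\mathcal N+\mathcal J$ as in Lemma~\ref{lem:jump}, and define the $\mathcal F_j$-measurable variables
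\[
Z_{j,r}=\sum_{y_j,\dots,y_{j+r-1}}x\Big(\bL^{v_{j+r-1}}_{y_{j+r-1}}\mathcal N\cdots\bL^{v_{j+1}}_{y_{j+1}}\mathcal N\,\bL^{v_j}_{y_j}\mathcal J(\hrho_j)\Big)\ge0 .
\]
In each term, the inputs are those that the controller applies along the corresponding record. Expand~\eqref{eq:linear} according to the last factor $\mathcal J$, and drop the nonnegative term that contains none. This gives
\begin{equation}\label{eq:last}
m_k\ge\sum_{r=1}^k\EE Z_{k-r,r}.
\end{equation}

\noindent{\bf Step 2.} For $1\le r\le t$, $\ Z_{j,r}\ge\theta\sum_{n\ne\nb}\gamma_n\,p_n(G^r_j)-o(\theta)$.

\noindent{\bf Proof of step 2.} If step $j$ is not calm, then $G^r_j$ is empty and there is nothing to prove. Otherwise, by Lemma~\ref{lem:jump}, the matrix $X=\mathcal J(\hrho_j)\ge0$ satisfies $\Tr X\le C\theta$ and $X_{nn}=\theta\gamma_n+o(\theta)$ for $n\ne\nb$.

For $w\in Y^r$, let $X_w$ be the matrix appearing in the definition of $Z_{j,r}$, but with the input replaced by $0$ at every step that is not calm. This changes nothing for $w\in G^r_j$. Let $X^0_w$ be the matrix obtained by replacing all inputs by $0$ and $\mathcal N$ by the identity.

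At each step the two maps applied differ in norm by at most $C(h^{-2}+\theta)$. In both evolutions, the maps $F_y$ available at a given step are positive and their sum does not increase the trace. So they satisfy $\sum_y\|F_y(W)\|_1\le\|W\|_1$ for Hermitian $W$. Exchanging the maps one step at a time therefore gives
\[
\sum_{w\in Y^r}\|X_w-X^0_w\|_1\le Cr(h^{-2}+\theta)\Tr X=o(\theta).
\]
By~\eqref{eq:bayes}, $x(X^0_w)=\sum_{n\ne\nb}X_{nn}p_n(w)$. Summing over $w\in G^r_j$ proves the claim.

\medskip\noindent{\bf Step 3.} For $K>t$,
\begin{equation}\label{eq:final}
\big(1+C\theta^\zeta h^{4q+2}\big)\sum_{k<K}m_k\ge(K-t)\big((1-2\zeta)\Lambda-o(1)\big)\theta h .
\end{equation}

\noindent{\bf Proof of step 3.} For $r\le t_n$ we have $p_n(G^r_j)\ge p_n(G^{t_n}_j)$. Steps 1 and 2 thus give
\[
\sum_{r=1}^tZ_{j,r}\ge\theta\sum_{n\ne\nb}\gamma_nt_n\,p_n(G^{t_n}_j)-o(\theta h)
\ge\big((1-2\zeta)\Lambda-o(1)\big)\theta h-C\theta^\zeta h\,g_j.
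\]
By~\eqref{eq:calm}, $\EE g_j\le Ch^{4q}\sum_{k=j}^{j+t}m_k$. Take expectations, sum over $0\le j<K-t$, and bound the left side by~\eqref{eq:last}. This gives~\eqref{eq:final}.

\medskip
Inequality~\eqref{eq:final} is linear in $(m_k)$, so it remains true after averaging over the seeds. Divide by $K$ and let $K\to\infty$. Since $\theta^\zeta h^{4q+2}\to0$, we get $\liminf_{\theta\to0}J(\theta)/(\theta h)\ge(1-2\zeta)\Lambda$. As $\zeta$ is arbitrary, the proof is complete.
\end{proof}

\section{Application to the photon box}\label{sec:box}

\subsection{The model and the assumptions}

We use the model of~\cite[Section 5]{source}, indexed by photon numbers $0\le n\le n_{\max}$, with a target $0<\nb<n_{\max}$. Let $\mathbf a$ be the truncated annihilation operator. For $|u|\le\bar u$,
\[
M^u_\mu=L_\mu\exp\big(u(\mathbf a^\dag-\mathbf a)\big).
\]
The $L_\mu$ are diagonal and describe samples of zero, one or two probe atoms. The operator of the empty sample is a nonzero multiple of $\Id$. With the phase setting of~\cite{source}, an atom that meets $n$ photons ends in its ground state with probability
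\[
f(n)=\tfrac12\big(1-\sin(\phi_0(n-\nb))\big),
\]
and the one-atom operator $L_g$ satisfies $L_g^2\propto\sum_nf(n)P_n$. We take a positive detection efficiency and positive error rates with $\eta_e+\eta_g<1$.

The law $p_n$ depends only on $f(n)$, and it determines $f(n)$ through the mean number of recorded ground states. So Assumption~\ref{as:dist} reads
\begin{equation}\label{eq:box}
\sin(\phi_0(n-\nb))\ne0\qquad\text{for all }n\ne\nb,\ 0\le n\le n_{\max}.
\end{equation}
Assumption~\ref{as:reg} holds for small $\bar u$, because all $p_n(y)$ are positive and $x(\KK^u(\bar\rho))=(2\nb+1)u^2+o(u^2)$.

Condition~\eqref{eq:box} also excludes traps. A trap $\VV$ would be invariant under $L_g^2$ and $\mathbf a^\dag-\mathbf a$. For $\psi\in\VV$, the relation $\bra\nb(\mathbf a^\dag-\mathbf a)\ket\psi=0$ reads $\sqrt\nb\,\psi_{\nb-1}=\sqrt{\nb+1}\,\psi_{\nb+1}$. It also holds for $L_g^2\psi$. Since $f(\nb-1)\ne f(\nb+1)$, both coordinates $\psi_{\nb\pm1}$ vanish on $\VV$. Applying $\mathbf a^\dag-\mathbf a$ repeatedly shows that all coordinates vanish, a contradiction.

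\subsection{Consequences}

For small $\bar u$, Corollary~\ref{cor:iff} shows that~\eqref{eq:box} is necessary and sufficient for exponential stabilization. It holds for the values $\nb=3$, $n_{\max}=8$, $\phi_0=0.245\pi$ used in~\cite{source}. It also holds for $\phi_0=\pi/7$, where $f(6)=f(7)$ and the hypotheses of~\cite{source} fail.

Cavity relaxation is $\TT=e^{\theta\mathcal G}$, where $\mathcal G$ is the Lindblad generator with jump operators $\sqrt{1+n_{\rm th}}\,\mathbf a$ and $\sqrt{n_{\rm th}}\,\mathbf a^\dag$, and $n_{\rm th}$ is the thermal photon number. Under~\eqref{eq:box}, Theorem~\ref{thm:dec} gives
\[
J(\theta)\sim\left(\frac{(1+n_{\rm th})\,\nb}{D(p_{\nb-1}\|p_\nb)}+\frac{n_{\rm th}(\nb+1)}{D(p_{\nb+1}\|p_\nb)}\right)\theta\log\frac1\theta .
\]
To leading order, the achievable fidelity depends only on the jump rates and on how well the detector separates the target from its two neighbors. A shorter delay or a full quantum filter can improve only lower-order terms. This is an asymptotic statement, and those terms may matter at experimental values of $\theta$.

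\section{Conclusion}

For discrete-time QND feedback with detection errors and delay, we have obtained an exact criterion for exponential stabilization and, under Assumption~\ref{as:reg}, the optimal almost sure rate and the leading term of the optimal infidelity under weak decoherence. The following questions are not settled here:
\begin{itemize}
\item the best exponent $\lambda$ in the mean estimate~\eqref{eq:exp};
\item the next term in the expansion of $J(\theta)$, and its dependence on the delay;
\item whether the filter-based feedback of~\cite{source} also attains $\nu$ and $\Lambda$;
\item the photon box without truncation of the photon number.
\end{itemize}

\appendix
\section{Appendix}

The first lemma is an elementary case of the stability of Lyapunov exponents under exponentially small perturbations; compare~\cite{ruelle}.

\begin{lem}\label{lem:perturb}
Let $\Phi_k,\Psi_k$ be linear maps on a real normed space. Suppose that, for some $C\ge1$, some $\beta>0$ and all $j\le k$,
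\[
\|\Phi_{k-1}\cdots\Phi_j\|\le Ce^{\beta k},\qquad\|\Psi_k-\Phi_k\|\le Ce^{-2\beta k}.
\]
Let $X$ be a vector and $f$ a linear form with $\|X\|=\|f\|=f(X)=1$, such that $\Phi_kX=X$ and $f\circ\Phi_k=f$ for all $k$. Then there is $k_0$ such that $f(\Psi_{k-1}\cdots\Psi_{k_0}X)\ge1/2$ for all $k\ge k_0$.
\end{lem}

\begin{proof}
Choose $k_0$ with $2C^2\sum_{j\ge k_0}e^{-\beta j}\le1/2$, and put $X_k=\Psi_{k-1}\cdots\Psi_{k_0}X$. Then
\[
X_k=X+\sum_{j=k_0}^{k-1}\Phi_{k-1}\cdots\Phi_{j+1}(\Psi_j-\Phi_j)X_j .
\]
If $\|X_j\|\le2e^{\beta j}$ for $k_0\le j<k$, this gives $\|X_k\|\le1+e^{\beta k}/2\le2e^{\beta k}$. So the bound holds for all $k\ge k_0$. Applying $f$ to the same identity yields $f(X_k)\ge1-2C\sum_{j\ge k_0}e^{-\beta j}\ge1/2$.
\end{proof}

\begin{lem}\label{lem:jump}
One can write $\TT=\mathcal N+\mathcal J$, where $\mathcal N$ and $\mathcal J$ are completely positive and do not increase the trace, and
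\[
\|\mathcal N-\mathrm{id}\|+\|\mathcal J\|\le C\theta,\qquad\mathcal J(\bar\rho)_{nn}=\theta\gamma_n+o(\theta)\quad(n\ne\nb).
\]
\end{lem}

\begin{proof}
Let $K_0,K_1,\dots$ be Kraus operators of $\TT$. After a unitary recombination, we may assume that $\Tr K_0\ge0$ and $\Tr K_i=0$ for $i\ge1$. Then
\[
(\Tr K_0)\,K_0=\sum_i\overline{\Tr K_i}\,K_i=\sum_{n,n'}\TT\big(\ket n\bra{n'}\big)\ket{n'}\bra n=d\,\Id+O(\theta).
\]
Taking traces gives $\Tr K_0=d+O(\theta)$, so $K_0=\Id+O(\theta)$. Set $\mathcal N(\rho)=K_0\rho K_0^\dag$ and $\mathcal J=\TT-\mathcal N$. The norm bounds follow. For $n\ne\nb$, $\mathcal N(\bar\rho)_{nn}=|\bra nK_0\ket\nb|^2=O(\theta^2)$, while $\TT(\bar\rho)_{nn}=\theta\gamma_n+o(\theta)$.
\end{proof}

\end{document}
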